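\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\An}{\overleftarrow{\mathsf{A}}_n}
\newcommand{\filt}[1]{^{#1\operatorname{-filt}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\gpr}{\mathrm{gpr}}
\newcommand{\gin}{\mathrm{gin}}
\newcommand{\gprs}{\underline{\mathrm{gpr}}}
\newcommand{\gins}{\underline{\mathrm{gin}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
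\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modcat}{mod}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Complete resolutions over Nakajima categories]{Complete resolutions over Nakajima categories of split filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Keller--Scherotzke, Canesin identified the stable categories of Gorenstein projective and Gorenstein injective modules over the singular Nakajima category of split filtrations of length $n$ with the derived category of $k\An \otimes kQ$, for any Dynkin quiver $Q$. We give a short proof of this result, which treats all $n \geq 1$ at once and does not assume the case $n=1$. We build complete resolutions out of meshes and obtain the equivalence by applying $\Hom(-,T)$ for an explicit bimodule $T$. Apart from standard homological algebra, we only use Happel's description of the derived category of $Q$.
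\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nakajima introduced graded quiver varieties in \cite{Nak01a} to study finite-dimensional representations of quantum affine algebras. After work of Hernandez--Leclerc \cite{HL15}, it was shown by Leclerc--Plamondon \cite{LP13} and Keller--Scherotzke \cite{KS16} that the affine ones are varieties of modules over a single category, the \emph{singular Nakajima category}. For a Dynkin quiver $Q$, Keller and Scherotzke proved that the Gorenstein projective modules over this category have $\Dc^b(\modcat kQ)$ as their stable category \cite[Theorem 5.18]{KS16}. This gives an algebraic description of Nakajima's stratification.

Canesin \cite{Can26} carried this theory over to the graded version of the $n$-fold tensor product varieties of \cite{Nak01b}. Their points are modules over a category $\Sc\filt{n}$, recalled in Definition \ref{defn:Nakajima}, which is the singular Nakajima category when $n=1$. The purpose of this paper is to give a simpler proof of his main result \cite[Theorems 1.2 and 4.22]{Can26}.

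\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $k$ be a field, $Q$ a Dynkin quiver, $n \geq 1$, and $\An$ the quiver $n \to \dotsb \to 2 \to 1$. There are triangle equivalences
\[
\gprs(\Sc\filt{n}) \simeq \Dc^b(\modcat k\An \otimes kQ) \simeq \gins(\Sc\filt{n}).
\]
\end{thm}

The proof in \cite{Can26} has two stages. The first shows that syzygies of simple modules are Gorenstein projective. It realizes $\Sc\filt{n}$ as a triangular matrix category, proves that certain truncation functors preserve projective and injective modules, and combines this with Kan extensions. The second uses the weak Gorenstein property to find a tilting object, Keller's Morita theorem \cite{Kel06} to construct a functor, and Bondal--Kapranov's representability theorem \cite{BK89} to prove that it is essentially surjective.

We replace each stage by a direct argument. The objects of $\Sc\filt{n}$ come in $n$ colours, and a mesh remains a mesh when some colours are deleted. A complex built out of meshes is therefore totally acyclic after deleting the high colours, and also after deleting the low ones. One short exact sequence of complexes then gives all the complete resolutions we need (Proposition \ref{prop:totally acyclic}). Next, the modules they resolve form a bimodule $T$ over $k\An \otimes kQ$ and $\Sc\filt{n}$, before any passage to a stable category. So we can write down the functor $\Hom(-,T)$ on totally acyclic complexes, and check by hand that it is a duality onto a bounded derived category (Proposition \ref{prop:duality}). None of the tools listed in the previous paragraph is needed.

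\begin{remark}
Several objects in our proof come from earlier work. The meshes of Lemma \ref{lemma:mesh} and the complexes of Proposition \ref{prop:long mesh} appear as resolutions in \cite[Section 3]{KS16} for $n=1$ and in \cite[Lemmas 4.6 and 4.11]{Can26} in general. Splicing the latter is also an idea of these papers. Up to translation, the module underlying $T$ is Canesin's tilting object, and the d\'evissage in Proposition \ref{prop:duality} goes back to Beilinson \cite{Bei78}. We prove everything we need about these objects. Another proof of Theorem \ref{thm:intro}, by gluing copies of the case $n=1$, is announced as work in progress in \cite[Remark 1.3]{Can26}. For $n=1$, Fan--Wu \cite{FW26} relate the Gorenstein projective modules to graded Higgs categories.
\end{remark}

\subsection*{Organization} Section \ref{section:preliminaries} fixes notation and recalls the Nakajima categories. In Section \ref{section:resolutions}, we construct the complete resolutions. In Section \ref{section:equivalences}, we define the functor $\Hom(-,T)$ and prove Theorem \ref{thm:intro}.

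\section{Preliminaries}\label{section:preliminaries}

We fix a field $k$, a Dynkin quiver $Q$ (not necessarily connected) and an integer $n \geq 1$. Categories and functors are $k$-linear, and $D$ is the duality over $k$. Complexes are graded cohomologically.

\subsection{Modules over categories} Let $\Ac$ be a small category with finite-dimensional morphism spaces, whose objects are pairwise non-isomorphic and have endomorphism algebra $k$. Modules are right modules, that is, functors $\Ac\op \to \Mod k$, unless we say otherwise. An object $u$ gives a free module $u^\wedge = \Ac(-,u)$, a simple module $S_u$ and a simple left module $DS_u$. We write $\Omega S_u$ for the radical of $u^\wedge$ and $\Omega^{-1}S_u$ for the quotient $D\Ac(u,-)/S_u$.

By the Yoneda lemma, we identify the category $\add\Ac$ of formal finite direct sums of objects with the category of finitely generated projective modules. It is a Krull--Schmidt category. Hence a resolution of a module $M$ by objects of $\add\Ac$ contains a minimal resolution as a direct summand. The multiplicity of $u$ in degree $-p$ of the latter is $\dim\Ext^p(M,S_u) = \dim\Tor_p(M,DS_u)$.

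\subsection{Gorenstein projective and injective modules} A complex $C$ over $\add\Ac$ is \emph{totally acyclic} if $\Ac(u,C)$ and $\Ac(C,u)$ are acyclic for all $u \in \Ac$. Let $\Kc(\Ac)$ be the homotopy category of such complexes. The modules isomorphic to some
\[
M(C) = \coker(C^{-1} \to C^0), \qquad C \in \Kc(\Ac),
\]
are called \emph{Gorenstein projective}. They form a Frobenius category $\gpr(\Ac)$ with projective-injective objects $\add\Ac$. It is standard that $C \mapsto M(C)$ is a triangle equivalence from $\Kc(\Ac)$ to the stable category $\gprs(\Ac)$ (see \cite[Theorem 4.4.1]{Buc21}, and \cite[Section 7]{Kra07} for arbitrary Frobenius categories). The category $\gin(\Ac)$ of \emph{Gorenstein injective} modules is defined dually, using finitely cogenerated injective modules. Thus $D$ induces a triangle equivalence $\gins(\Ac) \simeq \gprs(\Ac\op)\op$.

\begin{lemma}\label{lemma:standard}
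Let $C, C' \in \Kc(\Ac)$.
\begin{enumerate}[(a)]
\item Composition with the projection $C' \to M(C')$ is a bijection from $\Hom_{\Kc(\Ac)}(C,C')$ to $H^0\Hom(C,M(C'))$.
\item If $\Hom(C,S_u)$ is acyclic for all $u \in \Ac$, then $C$ is zero in $\Kc(\Ac)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $0$-cocycles of $\Hom(C,M(C'))$ are the morphisms $M(C) \to M(C')$, and the coboundaries are those factoring through $M(C) \to C^1$. By total acyclicity, the coboundaries are exactly the morphisms factoring through $\add\Ac$. So (a) follows from the equivalence above. In (b), we have $\Ext^1(M(C),S_u) = 0$ for all $u$. The minimal resolution of $M(C)$ then vanishes in degree $-1$, so $M(C)$ is projective.
\end{proof}

\subsection{Mesh categories and Happel's equivalence} The quiver $\Z Q$ has vertices $(i,p) \in Q_0 \times \Z$, and arrows $(i,p) \to (j,p)$ and $(j,p-1) \to (i,p)$ for each arrow $i \to j$ of $Q$. Put $\tau(i,p) = (i,p-1)$. The letters $x,y,z$ always denote vertices of $\Z Q$. The \emph{mesh category} $\Dc = k(\Z Q)$ is the path category of $\Z Q$ modulo the sum of all paths of length two from $\tau x$ to $x$, for each $x$. We call $Q_0 \times \{0\}$ the \emph{slice}.

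\begin{thm}[{Happel \cite[Sections I.4 and I.5]{Hap88}}]\label{thm:Happel}
There is an equivalence $H$ from $\Dc$ to the category of indecomposable objects of $\Dc^b(\modcat kQ)$. It sends $(i,0)$ to the indecomposable projective module at $i$, and $\tau$ corresponds to the Auslander--Reiten translation.
\end{thm}

The suspension $\Sigma$ and the Serre functor $\nu = \Sigma\tau$ thus permute the vertices of $\Z Q$. For each $x$, the vertices $\Sigma^p x$, $p \in \Z$, are pairwise distinct. The module $\Dc(-,x)$ is finite-dimensional because $Q$ is Dynkin. By Serre duality it is isomorphic to $D\Dc(\nu^{-1}x,-)$, so its socle is $S_{\nu^{-1}x}$.

\subsection{The Nakajima categories} For each $x$ and each $1 \leq l \leq n$, add to $\Z Q$ a \emph{frozen vertex} $x_l$ of \emph{colour} $l$ and two arrows $x \to x_l \to \tau^{-1}x$. Put $\sigma_l(x) = (\tau x)_l$. The \emph{mesh} ending at $x$ is the sequence
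\[
K_x = \bigl(\tau x \longrightarrow E_x \longrightarrow x\bigr), \qquad E_x = \bigoplus_{y \to x} y \ \oplus\ \bigoplus_{l=1}^n \sigma_l(x),
\]
where the components of both maps are the arrows.

\begin{defn}[{\cite[Definition 4.1]{Can26}}]\label{defn:Nakajima}
The category $\Rc\filt{n}$ is the path category of the enlarged quiver modulo the following relations:
\begin{enumerate}[(R1)]
\item the composition of the two maps of $K_x$, for each $x$;
\item every path from a frozen vertex of colour $r$ to a frozen vertex of colour $s < r$.
\end{enumerate}
The category $\Sc\filt{n}$ is its full subcategory on the frozen vertices.
\end{defn}

From now on, we abbreviate $\Rc = \Rc\filt{n}$ and $\Sc = \Sc\filt{n}$. For an interval $I \subseteq \{1,\dots,n\}$, let $\Rc_I$ be the quotient of $\Rc$ by the identities of the frozen vertices whose colour is not in $I$. We write $\Rc_{\leq l}$ and $\Rc_{>l}$ for the intervals $\{1,\dots,l\}$ and $\{l+1,\dots,n\}$. Three facts can be read off from the presentation.

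\begin{enumerate}[(F1)]
\item We have $\Rc_\varnothing = \Dc$. If $I \neq \varnothing$, then $\Rc_I$ with its zero objects removed is $\Rc\filt{|I|}$, and the quotient functor sends meshes to meshes.
\item Let $u$ be frozen. By (R2), we have $\Rc(-,u) = \Rc_{\leq l}(-,u)$ if $u$ has colour at most $l$, and $\Rc(u,-) = \Rc_{>l}(u,-)$ otherwise.
\item The map $(i,p) \mapsto (i,-p)$ and the reversal of colours $l \mapsto n+1-l$ identify $\Rc\op$ and $\Sc\op$ with the corresponding categories for $Q\op$. This replaces $\tau$ and $\nu$, and hence $\Sigma$, by their inverses.
\end{enumerate}

\section{Complete resolutions over the singular Nakajima category}\label{section:resolutions}

In this section, we construct a totally acyclic complex resolving the syzygy of each simple $\Sc$-module.

\subsection{Admissible complexes} We begin with the exactness properties of meshes.

\begin{lemma}\label{lemma:mesh}
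Let $x$ be a vertex of $\Z Q$.
\begin{enumerate}[(a)]
\item The arrow $x \to x_n$ induces a bijection $\Rc(w,x) \to \Rc(w,x_n)$ for every vertex $w \neq x_n$.
\item The complex $\Rc(-,K_x)$ is a projective resolution of $S_x$, and $\Rc(K_x,-)$ is a projective resolution of the left module $DS_{\tau x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pc$ be the path category and $\Jc$ the ideal of relations. For vertices $w \neq v$, we have
\[
\Pc(w,v) = \bigoplus_{\beta\colon v' \to v} \beta\,\Pc(w,v') \quad \text{and} \quad
\Jc(w,v) = \bigoplus_{\beta\colon v' \to v} \beta\,\Jc(w,v') + \sum_{\rho\colon v'' \to v} \rho\,\Pc(w,v''),
\]
where $\beta$ runs over the arrows ending at $v$ and $\rho$ over the defining relations ending at $v$. One arrow and no relation ends at $x_n$, which proves (a). The only relation ending at $x$ is the one from (R1), so
\[
\Rc(w,\tau x) \longrightarrow \Rc(w,E_x) \longrightarrow \Rc(w,x) \longrightarrow 0
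\]
is exact for $w \neq x$. For $w = x$, the three spaces are $0$, $0$ and $k$. The first map is always injective: its component $\Rc(w,\tau x) \to \Rc(w,\sigma_n(x))$ is bijective by (a) unless $w = \sigma_n(x)$, in which case its source is zero. This proves the first half of (b), and (F3) gives the second.
\end{proof}

\begin{defn}
A three-term complex $U \to V \to W$ over $\add\Rc$ is \emph{admissible} if, for every non-empty interval $I$ and every vertex $w$, the sequences
\begin{gather*}
0 \longrightarrow \Rc_I(w,U) \longrightarrow \Rc_I(w,V) \longrightarrow \Rc_I(w,W),\\
0 \longrightarrow \Rc_I(W,w) \longrightarrow \Rc_I(V,w) \longrightarrow \Rc_I(U,w)
\end{gather*}
are exact, and their last maps are surjective whenever $w$ is frozen.
\end{defn}

By Lemma \ref{lemma:mesh} and (F1), meshes are admissible. Admissibility asks that certain cohomology groups vanish after applying additive functors. It is therefore inherited by direct summands and by termwise split extensions.

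\begin{prop}\label{prop:long mesh}
For each $x$, there is an admissible complex
\[
L_x = \bigl(\Sigma^{-1}x \xrightarrow{\ \iota_x\ } P_x \xrightarrow{\ \pi_x\ } x\bigr) \qquad \text{with } P_x \in \add\Sc.
\]
\end{prop}

\begin{proof}
View $N = \Dc(-,x)$ as an $\Rc$-module. It has finite length, and its composition factors are of the form $S_z$ with $z$ non-frozen. By Lemma \ref{lemma:mesh} and the horseshoe lemma, it has a projective resolution which is an iterated termwise split extension of meshes. The minimal resolution $U \to V \to W$ of $N$ is a direct summand of this one. Hence it is admissible, and $U$ has no frozen summand.

Clearly $W = x$. The kernel of $x^\wedge \to N$ is spanned by the morphisms factoring through frozen vertices. It is thus generated by its values at frozen vertices, so its projective cover $V$ lies in $\add\Sc$. Finally, the multiplicity of $\tau z$ in $U$ is the dimension of $\Tor_2(N,DS_{\tau z})$. The resolution $\Rc(K_z,-)$ gives
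\[
\Tor_2(N,DS_{\tau z}) = \ker\bigl(N(z) \to N(E_z)\bigr) = \Hom(S_z,N).
\]
Since $N$ has socle $S_{\nu^{-1}x}$, we get $U = \tau\nu^{-1}x = \Sigma^{-1}x$.
\end{proof}

\subsection{The complete resolutions} For $1 \leq l \leq n$, consider the additive functor
\[
X_l\colon \add\Rc \longrightarrow \Mod\Sc, \qquad X_l(V) = \Rc_{\leq l}(-,V)|_{\Sc}.
\]
By (F2), it sends a frozen vertex $u$ to $u^\wedge$ if $u$ has colour at most $l$. It sends the other frozen vertices to zero, and admissible complexes to short exact sequences. Applying it to $K_x$ and $L_x$, we get exact sequences
\begin{gather}
0 \longrightarrow X_l(\tau x) \longrightarrow P \oplus \bigoplus_{y \to x} X_l(y) \longrightarrow X_l(x) \longrightarrow 0, \label{eq:mesh}\\
0 \longrightarrow X_l(\Sigma^{-1}x) \longrightarrow P' \longrightarrow X_l(x) \longrightarrow 0, \label{eq:shift}
\end{gather}
with $P, P' \in \add\Sc$. Lemma \ref{lemma:mesh}(a) for $\Rc_{\leq l}$ gives a third one,
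\begin{equation}\label{eq:syzygy}
0 \longrightarrow X_l(x) \longrightarrow x_l^\wedge \longrightarrow S_{x_l} \longrightarrow 0,
\end{equation}
so that $X_l(x) \cong \Omega S_{x_l}$.

Splicing the complexes $L_{\Sigma^p x}$, we obtain a complex $C(x)$ over $\add\Sc$ with
\[
C(x)^p = P_{\Sigma^p x} \quad \text{and} \quad d^p = \iota_{\Sigma^{p+1}x} \circ \pi_{\Sigma^p x} \qquad (p \in \Z).
\]
Put $C_l(x) = X_l(C(x))$. Its terms are sums of frozen vertices of colour at most $l$.

\begin{prop}\label{prop:totally acyclic}
The complex $C_l(x)$ is totally acyclic, and $\pi_x$ induces an isomorphism $M(C_l(x)) \cong X_l(x)$.
\end{prop}

\begin{proof}
The complex $C_l(x)$ is spliced from sequences of the form \eqref{eq:shift}. So it is acyclic and has the stated cokernel. Let $u$ be a frozen vertex. We must show that $\Sc(C_l(x),u)$ is acyclic.

By (R2), the summands of colour greater than $l$ form a subcomplex $C'$ of $C(x)$. The quotient is $C_l(x)$, so there is an exact sequence of complexes
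\[
0 \longrightarrow \Sc(C_l(x),u) \longrightarrow \Sc(C(x),u) \longrightarrow \Sc(C',u) \longrightarrow 0.
\]
The middle term is $\Rc(C(x),u)$. By (F2), the right-hand term is $\Rc_{>l}(C',u) = \Rc_{>l}(C(x),u)$, which is zero if $l = n$. For every non-empty interval $I$, admissibility shows that $\Rc_I(C(x),u)$ is spliced from short exact sequences. Hence these two terms are acyclic, and so is the left-hand one.
\end{proof}

\section{The main equivalences}\label{section:equivalences}

Put $B = k\An \otimes kQ$, a finite-dimensional algebra of finite global dimension. Let $e_l \in k\An$ be the idempotent at $l$, so that $e_m k\An e_l$ is one-dimensional for $m \leq l$ and zero otherwise. Let $\mu_l\colon \Dc^b(\modcat kQ) \to \Dc^b(\modcat B)$ be the functor $e_l k\An \otimes -$. We prove the following form of Theorem \ref{thm:intro}, which includes the normalization obtained in \cite{Can26}.

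\begin{thm}\label{thm:main}
There are triangle equivalences
\[
G_n\colon \Dc^b(\modcat B) \longrightarrow \gprs(\Sc) \quad \text{and} \quad F_n\colon \Dc^b(\modcat B) \longrightarrow \gins(\Sc)
\]
such that $G_n(\mu_l H(x)) \cong \Omega S_{\sigma_l(x)}$ and $F_n(\mu_l H(x)) \cong \Omega^{-1}S_{\sigma_l(x)}$ for all $x$ and $l$.
\end{thm}

\subsection{The functor} Let $\Bc$ be the category of indecomposable projective $B$-modules. We label its objects $\mu_l H(x)$ by the pairs $(l,x)$ with $x$ in the slice, so that
\[
\Bc\bigl((l,x),(m,y)\bigr) = \begin{cases} \Dc(x,y) & \text{if } m \leq l,\\ 0 & \text{if } m > l. \end{cases}
\]
Left $B$-modules are the same as functors $\Bc \to \Mod k$.

A path between vertices of the slice never leaves the slice, so $\Dc(x,y) = \Rc(x,y)$ for such vertices. Moreover, for $m \leq l$, the quotient functor $\Rc_{\leq l} \to \Rc_{\leq m}$ gives a natural transformation $X_l \to X_m$. We thus have a functor
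\[
T\colon \Bc \longrightarrow \Mod\Sc, \qquad (l,x) \longmapsto X_l(x).
\]
For $C \in \Kc = \Kc(\Sc)$, we define the complex of left $B$-modules
\[
\Theta(C) = \Hom_{\Sc}(C,T).
\]
Its terms are finite-dimensional, and $\Theta$ is a triangle functor from $\Kc\op$ to the derived category of left $B$-modules.

\begin{lemma}\label{lemma:computation}
For every vertex $x$ of $\Z Q$, every $l$ and every $p \in \Z$, there are isomorphisms
\[
H^p\Theta(C_l(x))(m,y) \cong \begin{cases} \Dc(\Sigma^{-p}x,y) & \text{if } m \leq l,\\ 0 & \text{if } m > l, \end{cases}
\]
natural in $(m,y) \in \Bc$. If $b = (l,x)$ is an object of $\Bc$ and $C_b = C_l(x)$, then the projection $\varepsilon_b\colon C_b \to T(b)$, viewed as a cocycle in $\Theta(C_b)(b)$, defines a quasi-isomorphism $\Bc(b,-) \to \Theta(C_b)$.
\end{lemma}

\begin{proof}
Suppose $m > l$. No vertex of colour $m$ occurs in $C_l(x)$, so $\Hom(C_l(x),S_{y_m}) = 0$. By \eqref{eq:syzygy}, the complex $\Hom(C_l(x),X_m(y))$ is isomorphic to $\Hom(C_l(x),y_m^\wedge)$. The latter is acyclic by Proposition \ref{prop:totally acyclic}.

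Suppose $m \leq l$ and put $h = \Rc_{\leq m}(-,y)$. By the Yoneda lemma, $\Hom(C_l(x),X_m(y)) = h(C(x))$. For every $z$, the complex $L_z$ gives a sequence
\[
0 \longrightarrow h(z) \longrightarrow h(P_z) \longrightarrow h(\Sigma^{-1}z) \longrightarrow \Dc(\Sigma^{-1}z,y) \longrightarrow 0.
\]
It is exact at the first two terms by admissibility. The kernel of the last map consists of the morphisms factoring through $\add\Sc$. These are exactly the morphisms factoring through $\iota_z$, since $P_z \in \add\Sc$ and, by admissibility, every morphism from $\Sigma^{-1}z$ to a frozen vertex factors through $\iota_z$. So the whole sequence is exact. It follows that the cocycles of degree $p$ in $h(C(x))$ identify with $h(\Sigma^{-p}x)$, and the cohomology with its quotient $\Dc(\Sigma^{-p}x,y)$. These identifications commute with morphisms in $y$ and with the quotient functors, so they are natural in $(m,y)$.

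If $x$ lies in the slice, then $H(x)$ and $H(y)$ are projective modules, so $\Dc(\Sigma^{-p}x,y) = 0$ for $p \neq 0$. Thus the cohomology of $\Theta(C_b)$ is $\Bc(b,-)$, placed in degree $0$. The cocycle $\varepsilon_b$ is given by $\pi_x$, so its class corresponds to the identity of $b$.
\end{proof}

\begin{lemma}\label{lemma:bounded}
For every $C \in \Kc$, the complex $\Theta(C)$ has bounded cohomology. If it is acyclic, then $C$ is zero in $\Kc$.
\end{lemma}

\begin{proof}
The functor $\Hom(C,-)$ is exact and sends $\add\Sc$ to acyclic complexes. Hence \eqref{eq:shift} and \eqref{eq:syzygy} give
\[
H^p\Hom(C,X_l(x)) \cong H^1\Hom(C,X_l(\Sigma^{p-1}x)) \cong H^0\Hom(C,S_{(\Sigma^{p-1}x)_l}).
\]
The last space vanishes unless $(\Sigma^{p-1}x)_l$ is a summand of $C^0$. For fixed $x$ and $l$, this happens for only finitely many $p$. As $\Bc$ has finitely many objects, the first claim follows.

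Suppose $\Theta(C)$ is acyclic and fix $l$. Then $\Hom(C,X_l(x))$ is acyclic for $x$ in the slice. By \eqref{eq:mesh}, this property holds at either end of a mesh as soon as it holds at the other non-frozen vertices of the mesh. Knitting in both directions from the slice, we see that it holds for all $x$. By \eqref{eq:syzygy}, the complex $\Hom(C,S_u)$ is then acyclic for every frozen vertex $u$, and Lemma \ref{lemma:standard}(b) applies.
\end{proof}

\subsection{Proof of the theorem} The two lemmas imply the following by a formal argument.

\begin{prop}\label{prop:duality}
The functor $\Theta\colon \Kc\op \to \Dc^b(\modcat B\op)$ is a triangle equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:bounded}, $\Theta$ takes values in $\Dc^b(\modcat B\op)$. Let $\Kc'$ be the full subcategory of those $C' \in \Kc$ for which
\[
\Theta\colon \Hom_{\Kc}(C,C') \longrightarrow \Hom(\Theta(C'),\Theta(C))
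\]
is bijective for all $C \in \Kc$. By the five lemma, it is a triangulated subcategory. It contains $C_b$ for every $b \in \Bc$. Indeed, for $C' = C_b$, Lemma \ref{lemma:computation} identifies the target with $H^0\Theta(C)(b) = H^0\Hom(C,T(b))$ and the map with $f \mapsto \varepsilon_b f$. This map is bijective by Lemma \ref{lemma:standard}(a) and Proposition \ref{prop:totally acyclic}.

The restriction of $\Theta$ to $\Kc'$ is fully faithful, so its essential image is a triangulated subcategory. This image contains the indecomposable projective modules $\Bc(b,-)$. Since $B$ has finite global dimension, it is all of $\Dc^b(\modcat B\op)$.

Now take any $C \in \Kc$, and choose $C' \in \Kc'$ with an isomorphism $\Theta(C') \to \Theta(C)$. By the definition of $\Kc'$, this isomorphism is $\Theta(f)$ for some $f\colon C \to C'$. The cone of $f$ is killed by $\Theta$, so it vanishes by Lemma \ref{lemma:bounded}. Hence $f$ is invertible and $\Kc' = \Kc$.
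\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $(-)^* = \RHom_B(-,B)$ is a duality from $\Dc^b(\modcat B)$ to $\Dc^b(\modcat B\op)$. Composing it with a quasi-inverse of $\Theta$ and with $C \mapsto M(C)$, we obtain a triangle equivalence $G\colon \Dc^b(\modcat B) \to \gprs(\Sc)$.

The cohomology modules of
\[
(\mu_l H(x))^* = k\An e_l \otimes \RHom_{kQ}(H(x),kQ)
\]
are those found for $\Theta(C_l(x))$ in Lemma \ref{lemma:computation}. They are concentrated in one degree, because the second factor is indecomposable and $kQ$ is hereditary. So the two complexes are isomorphic in the derived category, and $G(\mu_l H(x)) \cong X_l(x) \cong \Omega S_{x_l}$. We let $G_n$ be $G$ followed by the autoequivalence induced by the translation automorphism $x_l \mapsto \sigma_l(x)$ of $\Sc$.

For the second equivalence, we apply Proposition \ref{prop:duality} to $Q\op$. The identification (F3) preserves the slice and replaces $\Bc$ by $\Bc\op$. We obtain triangle equivalences
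\[
\gins(\Sc) \xrightarrow{\ D\ } \gprs(\Sc\op)\op \longrightarrow \Dc^b(\modcat B),
\]
and we let $F_n$ be a quasi-inverse of their composition. The dual of $\Omega^{-1}S_{\sigma_l(x)}$ is the radical of $\Sc(\sigma_l(x),-)$, which is the module $X_{n+1-l}(x)$ for $Q\op$. By Lemma \ref{lemma:computation} and (F3), the $p$-th cohomology of its image takes at $(m,y)$ the value $\Dc(y,\Sigma^p x)$ if $m \geq l$, and zero otherwise. This is the cohomology of $\mu_l H(x)$, which again lies in a single degree. Hence $F_n(\mu_l H(x)) \cong \Omega^{-1}S_{\sigma_l(x)}$.
\end{proof}

\end{document}
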